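\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{Bands and Scharlemann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without handlebody pictures, that the Scharlemann manifold of every knot is standard. The manifold does not change when a band of the knot passes through itself, and this move unties all knots.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $S^3_n(K)$ denote $n$-surgery on a knot $K\subset S^3$, $n\in\Z$, and let $C$ be a meridian of $K$ with framing $+1$, measured in $S^3$. Write $t$ for the coordinate of $S^1=\R/2\pi\Z$. The framing of $C$ and the vector field $\partial_t$ frame the circle $0\times C\subset S^1\times S^3_n(K)$, and surgery on this circle gives
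$$M_n(K)=\big(S^1\times S^3_n(K)-C\times \operatorname{int}B^3\big)\cup (D^2\times S^2).$$
As $\pi_1SO(3)=\Z/2$, any odd framing of $C$ gives the same manifold. For $n=\pm1$ the self-linking number of $C$ in the homology sphere $S^3_n(K)$ is the even number $1\mp1$. So $M_{\pm 1}(K)$ is the generalized {\it Scharlemann manifold} $M(K)$ of \cite{a4}. (The other parity gives a manifold which is not spin.)

Scharlemann \cite{s} asked, for the trefoil, if $M(K)$ is diffeomorphic to $S^1\times S^3\,\#\,(S^2\times S^2)$, and Akbulut \cite{a2} proved that it is. The statement for all knots is due to Tange \cite{t} and Akbulut \cite{a4}. Both first identify $M(K)$, by handle calculus, with a knot surgery on the double of the fishtail. Akbulut then uses the handlebody of knot surgery \cite{a1} and the stabilization theorem \cite{a3}. Tange uses Gompf's lemma on logarithmic transforms in a fishtail \cite{g} and Ohyama's theorem that twisting three strands is an unknotting operation.

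Here we argue directly from the definition, and none of these results is needed. A circle around a band of $K$ bounds a zero framed disk in $M_n(K)$. This disk cuts $S^1\times(\text{band})$ down to a thickened arc, and in dimension four a crossing of an arc can be changed by an isotopy. So the band may pass through itself. Such moves untie any knot, because the group of the unknot is $\Z$.

Some of the ingredients have a history. Lemma \ref{slope} is the framing change of \cite{a2}, called the one strand twist in \cite{t}; arguments close to our proof of it are in \cite{bs} and \cite{ap}. Capping meridians by disks of opposite framings is an idea of \cite{t}, where three meridians are capped to make a fishtail. Splitting a round handle into two handles is used in \cite{bs}. That $1$-handles in dimension four depend only on the homotopy classes of their cores is familiar from knotted surfaces \cite{b}, and such $1$-handles are applied in \cite{ns} to a related problem for knots of unknotting number one. The bands in Lemma \ref{untie} are the $H(2)$-moves of \cite{hnt}. Proposition \ref{band} and Lemma \ref{untie} appear to be new.

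Everything below is smooth, corners are rounded, and $\cong$ means diffeomorphic.

\section{Two facts about surgering a circle}

\begin{Lem}\label{slope}
Up to diffeomorphism $M_n(K)$ is independent of $n$. For the unknot $U$ we have $M_n(U)\cong S^1\times S^3\,\#\,(S^2\times S^2)$.
\end{Lem}

\begin{proof}
Let $Y$ be a closed $3$-manifold, and let $W$ be $Y\times I$ with a $2$-handle attached along a framed knot. Then $W\times I$ is $Y\times I^2$ with a $2$-handle attached along the same knot. Hence surgering this knot in $S^1\times Y=\partial(Y\times I^2)$ gives $\partial(W\times I)$, the double of $W$.

Apply this to $C\subset S^3_n(K)$. Blowing down $C$ identifies the other end of $W$ with $S^3_{n-1}(K)$, and turns the dual knot (the $0$-framed meridian of $C$) into a $-1$-framed meridian of $K$. Reading $W$ from its two ends, we see that its double is both $M_n(K)$ and $M_{n-1}(K)$.

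Finally, $C$ is the $0$-framed unknot in $S^3_1(U)=S^3$. So $M_1(U)$ is the double of $(S^3\times I)\,\natural\,(S^2\times D^2)$, which is $S^1\times S^3\,\#\,(S^2\times S^2)$.
\end{proof}

\begin{Lem}\label{disk}
Let $F$ be a properly imbedded surface, possibly nonorientable, in an oriented $3$-manifold $Y$. Suppose that $\partial F$ is a circle, and that a two-sided circle $C\subset F$ cuts $F$ into a pair of pants. Let $Q$ be obtained from $S^1\times Y$ by surgering $0\times C$. Then $0\times\partial F$ bounds a properly imbedded disk $\Delta\subset Q$, over which $\partial_t$ extends as a nowhere zero normal field.
\end{Lem}

\begin{proof}
The surgery replaces a tubular neighborhood $\partial D^2\times B^3$ of $0\times C$ by $D^2\times S^2$. We may assume that $0\times F$ meets this neighborhood in an annulus
$$A=\{(\theta,r\sigma(\theta)) : \theta\in\partial D^2,\ -1\le r\le 1\},\qquad \sigma:\partial D^2\to S^2,$$
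along which $\partial_t$ is a vector $v(\theta)\in\R^3$ perpendicular to $\sigma(\theta)$. Extend $\sigma$ to a map $D^2\to S^2$. The graphs $D_\pm\subset D^2\times S^2$ of $\pm\sigma$ are disjoint disks. They cap off two boundary circles of the pair of pants $P=(0\times F)-\operatorname{int}A$, so $\Delta=P\cup D_+\cup D_-$ is an imbedded disk.

Recall that the sign of a zero of a normal field, on a surface in an oriented $4$-manifold, does not depend on how the surface is oriented. On $P$ take the normal field $\partial_t$, which has no zeros. On $D_+$ take any generic normal field $w$ extending $v$. The involution $a(x,y)=(x,-y)$ of $D^2\times S^2$ carries $D_+$ to $D_-$, and on $D_-$ we take $-a_*w$, which again extends $v$. Now $a$ reverses the orientation of $D^2\times S^2$, while multiplication by $-1$ preserves the orientation of a normal plane. So the zeros on $D_-$ have the opposite signs to those on $D_+$. The relative Euler number of $\Delta$ is therefore zero, as required.
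\end{proof}

\section{Passing a band through itself}

A {\it band} on a link $L\subset S^3$ is an imbedded rectangle $b$ which meets $L$ exactly in two opposite sides, its {\it feet}. Exchanging the feet for the other two sides gives a link $L_b$. No condition on orientations is imposed. Up to isotopy a band is determined by its core arc and its twisting, so we can take it as thin as we like. A {\it self-crossing} of $b$ passes one short piece of the core through another, carrying the band along and leaving $L$ fixed. This changes four crossings of $L_b$, and so preserves the number of components.

\begin{Prop}\label{band}
Let $K=L_b$ and $K'=L_{b'}$ be knots, where $b'$ is obtained from $b$ by a self-crossing. Then $M_n(K)\cong M_n(K')$.
\end{Prop}

\begin{proof}
Let $\nu L$ be a closed tubular neighborhood of $L$, let $E$ be its exterior, and put $I=[-1,1]$. Thicken $b\cap E$ to a $1$-handle $\beta:I\times D^2\to E$ with image $H$. Thus $K$ lies in the interior of $N=\nu L\cup H$, and crosses the disk $\beta(0\times D^2)$ in two points. Remove small disks around these points, and join the two holes by a tube following one of the two arcs of $K$ between them. We get a surface $F\subset N-K$. Place the meridian $C$ on the tube; it cuts $F$ into a pair of pants.

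Let $Y$ be the result of doing the $n$-surgery on $K$ inside $N$, away from $F$, and let $Q$ be $S^1\times Y$ surgered along $0\times C$. With $G=S^3-\operatorname{int}N$ we have
$$M_n(K)=(S^1\times G)\cup Q .$$

Divide $S^1$ into the arc $J=[3\pi/4,5\pi/4]$ and the complementary closed arc $J_0$, which contains $0$. By Lemma \ref{disk} the circle $0\times\beta(0\times\partial D^2)$ bounds a disk in $Q$ over which its product framing extends. A tubular neighborhood of this disk is an imbedding
$$h:J_0\times I\times D^2\to Q,\qquad h=\mathrm{id}\times\beta\ \text{ on }\ J_0\times I\times\partial D^2=h^{-1}(\partial Q).$$
So the image of $h$ is a $2$-handle, attached to $S^1\times G$ in exactly the way $J_0\times H$ is attached to it in $S^1\times E$. Identify these two handles, and let $Q_0$ be the closure of the rest of $Q$. Then
$$M_n(K)=\Omega\cup Q_0,\qquad \Omega=(S^1\times G)\cup(J_0\times H)=\overline{S^1\times E-J\times H}.$$

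The self-crossing moves $\beta$ to a $1$-handle $\beta'$, with image $H'$, through immersions $\beta_s:I\times D^2\to E$, $0\le s\le1$. These are stationary near $\partial I\times D^2$. They are injective, except that $\beta_s(I_1\times D^2)$ may meet $\beta_s(I_2\times D^2)$, for two disjoint closed intervals $I_1,I_2\subset\operatorname{int}I$.

The identity of $\nu L$ and the map $\beta'\beta^{-1}$ form a diffeomorphism $N\to\nu L\cup H'$. It takes $K$ with framing $n$ to $K'$ with some integer framing $n'$, and it takes $C$ to a $+1$-framed meridian of $K'$. We may therefore use the same $Q$ and the same $h$ for $K'$, and we get
$$M_{n'}(K')=\Omega'\cup Q_0,\qquad \Omega'=\overline{S^1\times E-J\times H'}.$$
Compare the two gluings. A point of $\partial Q_0$ is either glued to the same point of $S^1\times\partial E$ in both, or it is glued to $(t,\beta(u,z))$ in the first and to $(t,\beta'(u,z))$ in the second, with $t\in J$. So to prove $M_n(K)\cong M_{n'}(K')$ it suffices to find a diffeomorphism $\Phi$ of $S^1\times E$, equal to the identity near the boundary, with
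$$\Phi(t,\beta(u,z))=(t,\beta'(u,z))\quad\text{for all }(t,u,z)\in J\times I\times D^2 .$$

Choose a smooth function $\rho:I\to[0,\pi]$ which is $\pi$ on $I_1$, and is $0$ on $I_2$ and near $\partial I$. Run the following three families of maps $J\times I\times D^2\to S^1\times E$ one after another, each for $0\le s\le 1$:
\begin{align*}
(t,u,z)&\mapsto \big(t+s\rho(u),\ \beta(u,z)\big),\\
(t,u,z)&\mapsto \big(t+\rho(u),\ \beta_s(u,z)\big),\\
(t,u,z)&\mapsto \big(t+(1-s)\rho(u),\ \beta'(u,z)\big).
\end{align*}
All of these are imbeddings, since in the middle family the two pieces which cross in $E$ lie over the disjoint arcs $J+\pi$ and $J$. They form an isotopy from $\mathrm{id}\times\beta$ to $\mathrm{id}\times\beta'$ which is stationary near $S^1\times\partial E$, and isotopy extension gives $\Phi$. Lastly $M_{n'}(K')\cong M_n(K')$ by Lemma \ref{slope}.
\end{proof}

\begin{Rm}
In this application the disks $D_\pm$ of Lemma \ref{disk} have odd relative Euler numbers, and only their sum vanishes. This is why we move the two edges of a band together, instead of a single strand of $K$.
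\end{Rm}

\section{Showing that $M(K)$ is standard}

Call two knots {\it equivalent} if they are joined by a sequence of isotopies and moves $L_b\leadsto L_{b'}$ as in Proposition \ref{band}. The link $L$ may vary from one move to the next.

\begin{Lem}\label{untie}
Every knot $K$ is equivalent to the unknot.
\end{Lem}

\begin{proof}
At any crossing of a knot diagram, one of the two smoothings gives a knot again. Smooth the crossings of $K$ one at a time in this way, ending with an unknot $U$. Each crossing is restored by a small half-twisted band. Numbering these in reverse order, we see that for some $m$:
\begin{itemize}
\item[$(*)_m$] $K$ is obtained from an unknot $U$ by disjoint bands $b_1,\dots,b_m$, and for each $i$ the bands $b_1,\dots,b_i$ turn $U$ into a knot.
\end{itemize}
We show by induction on $m$ that a knot satisfying $(*)_m$ is equivalent to the unknot. The case $m=0$ is trivial.

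First consider $U\cup b_1$ alone. After an isotopy $U$ is a round circle, and $b_1$ starts and ends along a diameter $\delta$. Rotating one end of $b_1$ once around $U$ is an ambient isotopy which changes the homotopy class of the core by a meridian. The meridian generates $\pi_1(S^3-U)$, so we can arrange that, in the exterior of $U$, the core is homotopic to $\delta$ rel endpoints. A generic homotopy of arcs consists of isotopies and finitely many crossing changes. Hence isotopies and self-crossings turn $b_1$ into a band along $\delta$ with some number $k$ of half twists. Now $U_{b_1}$ is the $(2,k)$ torus link; it is connected, so $k$ is odd. A full twist in a band can be traded for a curl, and a self-crossing reverses the sign of the curl. In this way we can change $k$ by $\pm4$, and so reach $k=\pm1$. Then $U_{b_1}$ is an unknot.

Now make the same moves with $b_2,\dots,b_m$ present. Each ambient isotopy carries these bands along. Each self-crossing takes place near a short arc joining two points of the core of $b_1$. By general position the other cores miss this arc, so once the bands are thin they do not interfere. Thus each self-crossing of $b_1$ is a move $L_{b_1}\leadsto L_{b_1'}$ on the whole knot, where $L$ is obtained from $U$ by $b_2,\dots,b_m$. None of the moves changes the number of components of any of the links in $(*)_m$. So $K$ is equivalent to a knot which satisfies $(*)_{m-1}$, with the new $U_{b_1}$ as the unknot and $b_2,\dots,b_m$ as the bands.
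\end{proof}

\begin{Thm}
For every knot $K$ and every integer $n$,
$$M_n(K)\cong S^1\times S^3\,\#\,(S^2\times S^2).$$
In particular $M(K)$ is standard, for either sign of the surgery.
\end{Thm}

\begin{proof}
By Lemma \ref{untie} and Proposition \ref{band} we have $M_n(K)\cong M_n(U)$, and by Lemma \ref{slope} this is $S^1\times S^3\,\#\,(S^2\times S^2)$.
\end{proof}

\end{document}
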